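\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=16.5cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Eckart-Young without triangle inequalities]{Ranks one and two span
the critical space:\\ Eckart-Young without triangle inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

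\begin{abstract}
All critical low-rank approximations of a general partially symmetric tensor
$f$ lie in a linear space $H_f$. Draisma, Ottaviani and Tocino proved that
those of rank one span $H_f$ if the format satisfies the triangle
inequalities. We prove that in every format $H_f$ is spanned by the critical
tensors of rank one and two. In a large range of $k$, rank two can be
replaced by rank $k$. Rank two cannot be omitted: whenever the critical
rank-one tensors fail to span $H_f$, their span contains no critical rank-two
tensor. In some partially symmetric formats it does not even contain $f$.
\end{abstract}

\maketitle

\section{Introduction}

By the Eckart-Young Theorem, a best rank-$k$ approximation of a real matrix
$f$ is obtained by keeping the $k$ largest terms of its singular value
decomposition. For general $f$ these terms are critical points of the
distance from $f$ on the rank-one matrices. So the critical points of the
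rank-one problem span a space that contains the solutions for all ranks.

Now let $f$ be a sufficiently general tensor in
\[ T=S^{d_1}V_1\otimes\cdots\otimes S^{d_p}V_p,\qquad
V_\ell=\CC^{n_\ell+1},\quad n_\ell,d_\ell\geq 1. \]
Write $L_k(f)$ for the linear span of the \emph{critical rank-$k$ tensors}
for $f$, that is, of the complex critical points of the squared distance from
$f$ on the variety of tensors of border rank at most $k$. Draisma, Ottaviani
and Tocino \cite[Theorem 1.1]{DOT} proved that $f$ and all $L_k(f)$ lie in an
explicit linear space, the \emph{critical space} $H_f$. They also proved that
$L_1(f)=H_f$ if the \emph{triangle inequality} $n_\ell\leq\sum_{i\neq\ell}n_i$
holds for each $\ell$ with $d_\ell=1$. This gives an Eckart-Young Theorem,
$L_k(f)\subseteq L_1(f)$, and a Spectral Theorem, $f\in L_1(f)$. In
\cite[Remark 3.7]{DOT} they ask whether these two statements survive without
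the triangle inequalities.

Later work on this question concerns $L_1(f)$ for ordinary tensors. Sodomaco
and Turatti \cite{ST} showed that $L_1(f)=H_f$ in the format
$2\times\cdots\times2\times(\ell+2)$ with $\ell\geq4$ factors of size two.
They also showed that for $2\times2\times4$-tensors $L_1(f)$ is a hyperplane
in $H_f$ that contains $f$. Turatti and Ventura \cite{TV} studied the formats
that violate a triangle inequality by one, and proved that $L_1(f)$ has
codimension $n-1$ in $H_f$ in the format $2\times n\times(n+2)$. We show that
the missing directions are always supplied by rank two.

\begin{thm}\label{thm:Main}
In every format, the critical space of a sufficiently general $f\in T$ is
spanned by the critical rank-one and rank-two tensors for $f$:
\[ H_f=L_1(f)+L_2(f). \]
In particular, $f$ and all critical rank-$k$ tensors for $f$, for every $k$,
are linear combinations of critical tensors of rank at most two.
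\end{thm}

There is a finer statement when a triangle inequality fails. Suppose that
$p\geq2$, $d_p=1$ and $n_p>n_1+\cdots+n_{p-1}$, and write
\begin{equation}\label{eq:Setting}
T=A\otimes W,\quad A=\bigotimes_{\ell<p}S^{d_\ell}V_\ell,\quad
D=\dim A,\quad s=\sum_{\ell<p}n_\ell,\quad m=\dim W\geq s+2.
\end{equation}
Let $Y\subseteq A$ be the cone of tensors $\bigotimes_\ell v_\ell^{d_\ell}$,
and let $Y^+\supseteq Y$ be the cone of tensors $\bigotimes_\ell c_\ell$ with
$c_\ell\in S^{d_\ell}V_\ell$. Let $\delta$ be the dimension of the space of
quadratic forms on $A$ that vanish both on $Y$ and on a general linear
subspace of codimension $r:=\min\{m,D\}$. Define $\delta^+\leq\delta$ in the
same way from $Y^+$. Counting conditions gives
\begin{equation}\label{eq:Delta}
\delta\geq rD-\binom r2-\prod_{\ell<p}\binom{n_\ell+2d_\ell}{n_\ell},
\qquad\text{with equality if } m\geq D.
\end{equation}
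Call $k$ \emph{admissible} if $k=2$, or if both of the following hold:
\begin{itemize}
\item[(a)] $3\leq k\leq\min\{D-s,\ \prod_{\ell<p}(n_\ell+1)\}-2$;
\item[(b)] $k\leq m-s$, or $k\leq D-Ds/\mu-\mu$ for some integer $\mu$ with
$s<\mu\leq m$.
\end{itemize}

\begin{thm}\label{thm:Fine}
In the setting \eqref{eq:Setting}, let $f$ be sufficiently general and let
$k$ be admissible.
\begin{enumerate}
\item We have $H_f=L_1(f)+L_k(f)$.
\item The codimension of $L_1(f)$ in $H_f$ is $\delta$. If $\delta>0$, then
no critical rank-$k$ tensor for $f$ lies in $L_1(f)$.
\item We have $f\in L_1(f)$ if and only if $\delta=\delta^+$.
\end{enumerate}
\end{thm}

Here are two consequences. The second one extends the fact that the singular
values determine a matrix up to orthogonal transformations.

\begin{cor}\label{cor:Real}
Let $f$ be a sufficiently general real tensor of any format. For every $k$,
any tensor of real rank at most $k$ closest to $f$ is a linear combination of
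the complex critical rank-one and rank-two tensors for $f$. If $\delta>0$ and
$k$ is admissible, then on a nonempty Euclidean open set of real $f$ such a
closest tensor exists and lies outside $L_1(f)$.
\end{cor}

\begin{cor}\label{cor:Values}
Among sufficiently general tensors of any format, the squared norms of the
critical rank-one and rank-two tensors for $f$ determine $f$ up to finitely
many orbits of $\prod_\ell\mathrm{O}(V_\ell)$.
\end{cor}

Theorem~\ref{thm:Fine} answers both parts of the question in \cite{DOT} in
the negative. The Eckart-Young statement holds for all $k$ exactly when
$L_1(f)=H_f$. By \eqref{eq:Delta} it fails already for
$2\times2\times4$-tensors, and it fails whenever $m\geq D$, except for
matrices. The Spectral Theorem is sensitive to symmetry. For ordinary tensors
$Y=Y^+$, so (3) gives $f\in L_1(f)$, as conjectured in \cite{ST}. But it fails
whenever $m\geq D$ and some $d_\ell\geq2$. It also fails in
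$S^d\CC^2\otimes\CC^m$ for all $d\geq2$ and $m\geq3$, where $\delta^+=0$ and
$\delta\geq d-1$.

For ordinary tensors the admissible range is large. In the format
$n\times n\times m$ with $m\geq\max\{2n,n^{3/2}\}$, every tensor has rank at
most $n^2$, and taking $\mu=\lceil n^{3/2}\rceil$ shows that all
$2\leq k\leq n^2-3n^{3/2}$ are admissible. In any ordinary format with
$m\geq D-2$, all $2\leq k\leq D-s-2$ are admissible, whereas (1) is in general
false for $k\geq D-s$; see Section~\ref{sec:Final}.

In Section~\ref{sec:Gram} we eliminate the large factor $W$. In
Section~\ref{sec:One} we show that the linear forms on $H_f$ that vanish on
$L_1(f)$ come from quadrics containing $Y$. Section~\ref{sec:Higher} is the
main step: it constructs enough critical rank-$k$ tensors to detect every
such quadric. The results above are deduced in Section~\ref{sec:Final}.

\section{The critical space and the Gram operator}\label{sec:Gram}

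\subsection*{Critical tensors}

The standard bilinear forms on the $V_\ell$ induce a symmetric bilinear form
$(.|.)$ on $T$ with
$(\bigotimes v_\ell^{d_\ell}|\bigotimes w_\ell^{d_\ell})
=\prod(v_\ell|w_\ell)^{d_\ell}$, and likewise on $A$. Orthogonality and
transposes refer to these forms. A vector $v$ is \emph{isotropic} if
$(v|v)=0$.

Let $X\subseteq T$ be the cone of tensors $\bigotimes v_\ell^{d_\ell}$, and
let $\Sec_k(X)$ be the closure of the set of sums of $k$ elements of $X$. A
critical rank-$k$ tensor for $f$ is such a sum $g$ that is a smooth point of
$\Sec_k(X)$ and satisfies $f-g\perp T_g\Sec_k(X)$. For general $f$ these are
the critical rank-at-most-$k$ tensors of \cite{DOT}.

Let $\cC_k\subseteq T\times T$ be the closure of the set of these pairs
$(f,g)$, the ED correspondence of \cite{DHOST}. It is birational to the normal
bundle of the smooth locus of $\Sec_k(X)$, so it is irreducible of dimension
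$\dim T$. Hence its fibre over a general $f$ avoids any given proper closed
subset of $\cC_k$. In particular, that fibre consists exactly of the critical
rank-$k$ tensors for $f$, and for $k=1$ these are non-isotropic.

\begin{lem}\label{lem:Genuine}
Let $x_1,\ldots,x_k\in X\setminus\{0\}$ be such that
$\Theta=\sum_iT_{x_i}X$ has dimension $k\dim X$, and put $g=\sum_ix_i$. If
$f-g\perp\Theta$, then $(f,g)\in\cC_k$.
\end{lem}

\begin{proof}
The dimension of $\Theta$ is maximal, so $\Theta^\perp$ varies continuously
near $(x_1,\ldots,x_k)$. At a general tuple, $\Theta$ is the tangent space to
$\Sec_k(X)$ at a smooth point, by Terracini's Lemma. So $(f,g)$ is a limit of
points of $\cC_k$.
\end{proof}

The Lie algebra $\fg=\bigoplus_\ell\so(V_\ell)$ acts on $T$ by skew-symmetric
operators, and the critical space is
\[ H_f=(\fg f)^\perp . \]
This space was introduced in \cite{OP,DOT}; the present description is from
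\cite{Ott}.

\subsection*{Eliminating the large factor}

From here to the end of Section~\ref{sec:Higher} we work in the setting
\eqref{eq:Setting}, so that $\dim\Pe Y=s\geq1$ and $\dim X=s+m$. Write
$\fg=\fg_A\oplus\so(W)$. We regard elements of $T$ as linear maps $W\to A$.
We regard elements $Q\in S^2A$ both as symmetric operators on $A$ and as
quadratic forms $a\mapsto(a|Qa)$. For a subspace $U\subseteq A$ put
\[ I=\{Q\in S^2A\mid Q\text{ vanishes on }Y\},\qquad
I_U=\{Q\in I\mid Q\text{ vanishes on }U^\perp\}. \]
Thus $\delta=\dim I_U$ for $U=\im f$ with $f$ general. The derivative at $f$
of the map that sends $f$ to its Gram operator $ff^t$ is
\[ \Delta_f:T\to S^2A,\qquad h\mapsto hf^t+fh^t. \]

\begin{lem}\label{lem:Delta}
If the map $f:W\to A$ has rank $r=\min\{m,D\}$, then
$\ker\Delta_f=\so(W)f$, and $\im\Delta_f$ consists of all quadratic forms
that vanish on $(\im f)^\perp$.
\end{lem}

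\begin{proof}
The image is spanned by the operators $au^t+ua^t$ with $a\in A$ and
$u\in\im f$. So it is as stated, and it has dimension $rD-\binom r2$. The
kernel contains $\so(W)f$, which has dimension $\binom m2-\binom{m-r}2$. For
$r=m$ and for $r=D$ these two numbers add up to $mD$.
\end{proof}

Let $Y_k\subseteq(\Pe Y)^k$ be the open set of tuples
$a=(\langle a_1\rangle,\ldots,\langle a_k\rangle)$ whose Gram matrix
$M=((a_i|a_j))_{ij}$ is invertible. For $k\leq D$ it is nonempty, since it
contains all linearly independent real tuples. For $a\in Y_k$ let
\[ P_a=\sum_{i,j}(M^{-1})_{ij}\,a_ia_j^t \]
be the orthogonal projection of $A$ onto $\langle a_1,\ldots,a_k\rangle$. Then
\begin{equation}\label{eq:Pair}
2(h|P_af)=\tr(P_a\Delta_f(h))\qquad\text{for all }h\in T.
\end{equation}
Define $\phi_f:Y_k\to\CC$ by $\phi_f(a)=\tr(P_aff^t)$. The next lemma is an
instance of variable projection \cite{GP}.

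\begin{lem}\label{lem:VarPro}
Let $a\in Y_k$ and write $g=P_af=\sum_ia_i\otimes w_i$. Then $a$ is a critical
point of $\phi_f$ if and only if $f-g$ is perpendicular to
\[ \Theta(a,w):=\sum_i\bigl(T_{a_i}Y\otimes w_i+a_i\otimes W\bigr). \]
\end{lem}

\begin{proof}
By construction $f-g\perp a_i\otimes W$, and $\phi_f(a)=(f|f)-(f-g|f-g)$.
Along a curve in $Y_k$ the derivative of $\phi_f$ is therefore
\[ 2\Bigl(f-g\Bigm|\sum_i a_i'\otimes w_i+a_i\otimes w_i'\Bigr)
=2\sum_i(f-g|a_i'\otimes w_i), \]
where the $a_i'\in T_{a_i}Y$ are arbitrary.
\end{proof}

If all $w_i$ are nonzero, then $\Theta(a,w)=\sum_iT_{a_i\otimes w_i}X$. This
is the case, in particular, when $\Theta(a,w)$ has the maximal dimension
$k(s+m)$.

\section{The span of the critical rank-one tensors}\label{sec:One}

\subsection*{A sum of squares}

Write $f=\sum_{i=1}^mu_i\otimes e_i$ in an orthonormal basis $e_1,\ldots,e_m$
of $W$. The restriction of the quadratic form $ff^t$ to $Y$ is
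\[ F(v_1,\ldots,v_{p-1})=\sum_i(u_i|a)^2,\qquad
a=\bigotimes_{\ell<p}v_\ell^{d_\ell}, \]
a form of multidegree $2d=(2d_1,\ldots,2d_{p-1})$. Let $\cQ_\ell$ be the
pullback to $\Pe Y$ of the quotient bundle on $\Pe V_\ell$. As in \cite{FO},
the gradients $\nabla_\ell F$, taken modulo $v_\ell$, form a section of the
rank-$s$ bundle
\[ \cE=\bigoplus_{\ell<p}\cQ_\ell\otimes
\cO(2d_1,\ldots,2d_\ell-1,\ldots,2d_{p-1}). \]
Let $Z$ be its zero scheme. The non-isotropic points of $Z$ are the critical
points of $\phi_f=F/(a|a)$ on $Y_1$. Since $F$ need not be a general form, the
following requires proof.

\begin{lem}\label{lem:Reduced}
For general $f$ the scheme $Z$ is finite, reduced and contained in $Y_1$. The
critical rank-one tensors for $f$ are the tensors $P_af$ with $a\in Z$.
\end{lem}

\begin{proof}
Let $T^\circ$ be the set of $f$ for which the forms $(u_i|.)$ have no common
zero on $\Pe Y$. It is open, and nonempty because $m>s$. Fix $a\in\Pe Y$. The
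map that sends $f\in T^\circ$ to the $1$-jet of $F$ at $a$ is a submersion to
a space of dimension $s+1$. Indeed, choose $i$ with $(u_i|a)\neq0$. Moving
$u_i$ in the direction $u$ changes $F$ by $2(u_i|.)(u|.)$, and the $1$-jet of
$(u|.)$ is arbitrary.

The point $a$ lies in $Z$ if and only if $\nabla_\ell F=\lambda_\ell v_\ell$
for some scalars $\lambda_\ell$. Euler's identity then gives
$\lambda_\ell(v_\ell|v_\ell)=2d_\ell F$. Suppose that exactly $j\geq1$ of the
$v_\ell$ are isotropic. Then $F$ vanishes at $a$, and $\lambda_\ell=0$ for the
other indices, so $a\in Z$ imposes at least $s+1-j$ conditions on $f$. Such
points $a$ form a set of dimension $s-j$, so for general $f$ none of them lies
in $Z$.

If $a$ is non-isotropic, then the space of $1$-jets maps onto the fibre of
$\cE$ at $a$. So the universal zero scheme in $T^\circ\times Y_1$ is smooth of
dimension $\dim T$. By generic smoothness, $Z$ is finite and reduced for
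general $f$.

Finally, a critical rank-one tensor $a\otimes w$ for a general $f$ is
non-isotropic, and $f-a\otimes w\perp a\otimes W$ forces $a\otimes w=P_af$.
Also $P_af\neq0$ for all $f\in T^\circ$ and $a\in Y_1$. Now apply
Lemma~\ref{lem:VarPro}.
\end{proof}

\subsection*{The forms vanishing on $Z$}

The next proof is the Koszul argument of \cite[Section 3]{DOT}. All degrees
$2d_\ell$ are at least two, so no triangle inequality is needed.

\begin{lem}\label{lem:Koszul}
If $Z$ is finite, then $\xi\mapsto\xi F$ is an isomorphism from $\fg_A$ to
$H^0(\cI_Z(2d))$.
\end{lem}

\begin{proof}
The Koszul complex $\bigwedge^\bullet\cE^*$ resolves $\cO_Z$. The bundle
$(\bigwedge^j\cE^*)(2d)$ is the direct sum, over $r_1+\cdots+r_{p-1}=j$, of
the external tensor products of the bundles
\[ \Omega^{r_\ell}_{\Pe V_\ell}(t_\ell),\qquad t_\ell=2r_\ell-2d_\ell(j-1). \]
For $j\geq2$ we have $r_\ell\leq j\leq2d_\ell(j-1)$, so $t_\ell\leq r_\ell$.
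By Bott's formulas \cite{OSS}, $H^q(\Omega^\rho(t))=0$ whenever $t\leq\rho$
and $q<\rho$. K\"unneth's formula now gives
$H^q((\bigwedge^j\cE^*)(2d))=0$ for all $j\geq2$ and $q<j$. The cases $q=j-1$
and $q=j-2$ imply that $H^0(\cE^*(2d))\to H^0(\cI_Z(2d))$ is surjective and
injective, respectively. Its source is
$\bigoplus_{\ell<p}H^0(\Omega^1_{\Pe V_\ell}(2))=\fg_A$, and it sends
$\xi\in\so(V_\ell)$ to $(\xi v_\ell|\nabla_\ell F)=-\xi F$.
\end{proof}

\begin{prop}\label{prop:RankOne}
For general $f$ and $U=\im f$ we have
\[ L_1(f)^\perp=\fg f+\Delta_f^{-1}(I)\qquad\text{and}\qquad
L_1(f)^\perp/\fg f\cong I_U. \]
\end{prop}

\begin{proof}
By \eqref{eq:Pair} and Lemma~\ref{lem:Reduced}, $h\perp L_1(f)$ if and only if
the restriction of $\Delta_f(h)$ to $Y$ vanishes on $Z$. By
Lemma~\ref{lem:Koszul}, this means that the restriction equals $\xi F$ for
some $\xi\in\fg_A$. The restriction of $\Delta_f(\xi f)$ is also $\xi F$, so
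the condition becomes $\Delta_f(h-\xi f)\in I$. Since $\so(W)f=\ker\Delta_f$,
the first formula follows.

By Lemma~\ref{lem:Delta}, $\Delta_f$ then induces an isomorphism from
$L_1(f)^\perp/\fg f$ to $(\Delta_f(\fg_Af)+I_U)/\Delta_f(\fg_Af)$. The sum is
direct because $\xi\mapsto\xi F$ is injective.
\end{proof}

\section{Critical tensors of higher rank}\label{sec:Higher}

In this section $k$ is admissible and $I\neq0$. Put $N=D-s$. Then $N\geq2$
because $Y\neq A$, and hence $k\leq N$. We will degenerate $f$ to a map $f_0$
of rank $s$. The kernel of $f_0^t$ meets $\Pe Y$ in finitely many points, and
$k$-tuples of these points will deform to critical rank-$k$ tensors for $f$.

\subsection*{A finite linear section}

Choose general points $b_1,\ldots,b_N\in Y$, and let $\Lambda$ be their span.
For a $k$-subset $S\subseteq\{1,\ldots,N\}$ let $b_S\in Y_k$ be the
corresponding tuple. The first lemma is classical.

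\begin{lem}\label{lem:Section}
The space $\Pe\Lambda$ has codimension $s$ and meets $\Pe Y$ transversally in
finitely many points. No nonzero $Q\in I$ vanishes on $\Lambda$.
\end{lem}

\begin{proof}
The first statement is an open condition on the $b_i$. It can be satisfied,
since a general linear space of codimension $s$ meets the irreducible
nondegenerate variety $\Pe Y$ transversally in a finite set that spans it.

Let $y_1,\ldots,y_s$ be linear forms cutting out $\Lambda$. The coordinate
ring of $Y$ is a normal semigroup ring, hence Cohen-Macaulay \cite{Hoc}. So
the $y_i$ form a regular sequence in it. If $Q=\sum_iy_iy_i'$ lies in $I$,
with $y_i'$ linear, then this relation is a Koszul relation. That is,
$y_i'=\sum_j\omega_{ij}y_j$ for a skew-symmetric scalar matrix $\omega$, and
therefore $Q=0$.
\end{proof}

\begin{lem}\label{lem:Projections}
If $Q\in I$ satisfies $\tr(P_{b_S}Q)=0$ for all $k$-subsets $S$, then $Q=0$.
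\end{lem}

\begin{proof}
Put $M_{ij}=(b_i|b_j)$ and $Q_{ij}=(b_i|Qb_j)$, and let $M_S$ be the principal
submatrix of $M$ indexed by $S$. Since $Q_{ii}=0$, the hypothesis reads
\begin{equation}\label{eq:System}
\sum_{i<j\text{ in }S}(M_S^{-1})_{ij}\,Q_{ij}=0\qquad\text{for all }S.
\end{equation}
By Lemma~\ref{lem:Section} it suffices to show that all $Q_{ij}$ vanish. For
$k=2$ this follows from $M_{ij}\neq0$.

Let $k\geq3$ and $n=k+2$, so that $n\leq N$ by (a). It suffices to show that
for $n$ general points of $Y$, the system \eqref{eq:System} in $\binom n2$
unknowns $Q_{ij}$ has only the zero solution. This is an open condition, so we
need only one such $n$-tuple.

By (a) there are $n$ distinct words $\alpha^1,\ldots,\alpha^n$ in
$\prod_{\ell<p}\{0,\ldots,n_\ell\}$. For each $\ell<p$ and each word of length
$\ell-1$ choose a general orthonormal basis of $V_\ell$. Let $v_{i\ell}$ be
the vector with index $\alpha^i_\ell$ in the basis attached to
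$(\alpha^i_1,\ldots,\alpha^i_{\ell-1})$. For $i\neq j$, the product
$(v_{i\ell}|v_{j\ell})$ vanishes for exactly one $\ell$, namely the first
position where $\alpha^i$ and $\alpha^j$ differ. Put
$\nu=\prod_\ell d_\ell$, choose general vectors $v'_{i\ell}\in V_\ell$, and set
\[ b_i(\tau)=\bigotimes_{\ell<p}
\bigl(v_{i\ell}+\tau^{\nu/d_\ell}v'_{i\ell}\bigr)^{d_\ell}. \]
Then $M_{ii}=1+O(\tau)$, and for $i\neq j$ we have
$M_{ij}=c_{ij}\tau^\nu+O(\tau^{\nu+1})$ with $c_{ij}\neq0$. Hence
$(M_S^{-1})_{ij}=-c_{ij}\tau^\nu+O(\tau^{\nu+1})$ for $i\neq j$ in $S$. After
division by $-\tau^\nu$, the system \eqref{eq:System} tends as $\tau\to0$ to
\[ \sum_{i<j\text{ in }S}x_{ij}=0\quad(|S|=n-2),\qquad x_{ij}=c_{ij}Q_{ij}. \]
Adding all these equations gives $\sum_{i<j}x_{ij}=0$. Put
$x_i=\sum_{j\neq i}x_{ij}$, so that $\sum_ix_i=0$. The equation for the
complement of $\{i,j\}$ now reads $x_{ij}=x_i+x_j$. Summing over $j\neq i$
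gives $x_i=(n-2)x_i$. So all $x_i$, and with them all $x_{ij}$, vanish. The
limit system thus has full rank, and so does \eqref{eq:System} for small
$\tau\neq0$.
\end{proof}

\subsection*{Independent tangent spaces}

We use the following theorem of Blomenhofer and Casarotti
\cite[Theorem 1.1]{BC}. Let $X'$ be an irreducible cone of dimension $\mu$ in
an irreducible representation $T'$ of a group, and assume that $X'$ is stable
under the group. Then $\dim\Sec_k(X')=k\mu$ for all
$k\leq(\dim T')/\mu-\mu$. This is needed only for the second alternative in
(b), and so not for Theorem~\ref{thm:Main}. Let
$W'=\langle e_{s+1},\ldots,e_m\rangle$.

\begin{lem}\label{lem:Terracini}
For each $k$-subset $S$ there are vectors $z_i\in W'$, $i\in S$, with
$\dim\Theta(b_S,z)=k(s+m)$.
\end{lem}

\begin{proof}
Let $C=\langle b_i\mid i\in S\rangle$. The space $\Theta(b_S,z)$ contains
$C\otimes W$, which has dimension $km$. So we need the map
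\[ \bigoplus_{i\in S}T_{b_i}Y/\langle b_i\rangle\to(A/C)\otimes W,\qquad
(t_i)_i\mapsto\sum_it_i\otimes z_i \]
to be injective. This condition does not change if $W$ is replaced by a
subspace containing the $z_i$.

If $k\leq m-s$, which includes the case $k=2$, take the $z_i$ linearly
independent. The map is injective because
$T_{b_i}Y\cap\Lambda=\langle b_i\rangle$ by transversality.

Otherwise let $\mu$ be as in (b), and choose $W''\subseteq W'$ of dimension
$\mu-s$. The cone of tensors $a\otimes w$ with $a\in Y$ and $w\in W''$ has
dimension $\mu$. It lies in the irreducible representation $A\otimes W''$ of
$\prod_{\ell<p}\mathrm{GL}(V_\ell)\times\mathrm{GL}(W'')$, and
$k\leq D(\mu-s)/\mu-\mu$. By \cite{BC} and Terracini's Lemma, its tangent
spaces at $k$ general points are independent. So general $z_i\in W''$ will do.
\end{proof}

\subsection*{Deforming to a general tensor}

\begin{prop}\label{prop:HigherRank}
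For general $f$ there are points $a_S\in Y_k$, indexed by the $k$-subsets
$S\subseteq\{1,\ldots,N\}$, such that
\begin{enumerate}
\item each $P_{a_S}f$ is a critical rank-$k$ tensor for $f$, and
\item the only $Q\in I$ with $\tr(P_{a_S}Q)=0$ for all $S$ is $Q=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The set of $f$ for which such points exist is constructible, so it suffices to
show that it is Zariski dense.

Let $u_1,\ldots,u_s$ be a basis of $\Lambda^\perp$, and put
$f_0=\sum_{l=1}^su_l\otimes e_l$. Fix $S$, and represent points of $Y_k$ near
$b_S$ by vectors $a_i$, $i\in S$, in affine charts. By transversality, the
$ks$ functions $y_{li}=(u_l|a_i)$ are local coordinates on $Y_k$ centred at
$b_S$. In these coordinates
\[ \phi_{f_0}(a)=\sum_{l=1}^s\ \sum_{i,j\in S}(M(a)^{-1})_{ij}\,y_{li}y_{lj}, \]
where $M(a)$ is the Gram matrix of $a$. So $b_S$ is a nondegenerate critical
point of $\phi_{f_0}$. By the implicit function theorem there is a ball
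$B\subseteq T$ around $f_0$ such that, for each $f\in B$ and each $S$, the
function $\phi_f$ has a unique critical point $a_S(f)$ near $b_S$, and this
point depends holomorphically on $f$. Property (2) is open, and it holds at
$f_0$ by Lemma~\ref{lem:Projections}. After shrinking $B$ it holds on all of
$B$.

For (1), write $P_{a_S(f)}f=\sum_{i\in S}a_i(f)\otimes w_i(f)$. The condition
\begin{equation}\label{eq:Full}
\dim\Theta(a_S(f),w(f))=k(s+m)
\end{equation}
fails on an analytic subset of $B$, and we claim that this subset is proper.
Take $z_i$ as in Lemma~\ref{lem:Terracini}, and consider
\[ f=f_0+\epsilon\sum_{i\in S}b_i\otimes z_i \]
for small $\epsilon\neq0$. Since $P_{b_S}f_0=0$, we have
$P_{b_S}f=\epsilon\sum_ib_i\otimes z_i$ and $f-P_{b_S}f=f_0$. The tensor $f_0$
is perpendicular to both $\Lambda\otimes W$ and $A\otimes W'$, and hence to
$\Theta(b_S,\epsilon z)$. By Lemma~\ref{lem:VarPro} and uniqueness,
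$a_S(f)=b_S$. So \eqref{eq:Full} holds at this $f$, which proves the claim.

Thus \eqref{eq:Full} holds for all $S$ at once on a dense open subset of $B$.
On that subset $(f,P_{a_S(f)}f)\in\cC_k$, by Lemmas~\ref{lem:VarPro}
and~\ref{lem:Genuine}. Outside a proper Zariski closed subset of $T$, this
says that $P_{a_S(f)}f$ is a critical rank-$k$ tensor for $f$. So (1) and (2)
hold on a nonempty Euclidean open set.
\end{proof}

\section{Proofs of the main results}\label{sec:Final}

\begin{proof}[Proof of Theorem~\ref{thm:Fine}]
(1) By \cite[Theorem 1.1]{DOT} we have
$L_1(f)+L_k(f)\subseteq H_f=(\fg f)^\perp$. Let $h$ be perpendicular to
$L_1(f)+L_k(f)$; we must show that $h\in\fg f$. By
Proposition~\ref{prop:RankOne}, after subtracting an element of $\fg f$ we may
assume that $Q:=\Delta_f(h)$ lies in $I$. We claim that $Q=0$. This is clear
if $I=0$. Otherwise, take the points $a_S$ of
Proposition~\ref{prop:HigherRank}. By \eqref{eq:Pair},
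\[ \tr(P_{a_S}Q)=2(h|P_{a_S}f)=0\qquad\text{for all }S, \]
so again $Q=0$. Lemma~\ref{lem:Delta} now gives $h\in\so(W)f$.

(2) The codimension is $\delta$ by Proposition~\ref{prop:RankOne}. If
$\delta>0$, then by (1) the constructible set
$\{(f,g)\in\cC_k\mid g\notin L_1(f)\}$ dominates $T$. Since $\cC_k$ is
irreducible of dimension $\dim T$, the complement of this set has smaller
dimension. So the complement misses the fibre over a general $f$.

(3) We have $f\perp\fg f$ and $2(f|h)=\tr\Delta_f(h)$. So by
Proposition~\ref{prop:RankOne}, $f\in L_1(f)$ if and only if the trace
vanishes on $I_U$, where $U=\im f$. If $\delta=\delta^+$, then every
$Q\in I_U$ vanishes on $Y^+$. As $Y^+$ contains an orthonormal basis of $A$,
it follows that $\tr Q=0$.

Conversely, suppose that the trace vanishes on $I_U$ for general $U$. By
continuity it does so for all $r$-dimensional $U$ with $\dim I_U=\delta$. For
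$\gamma=\bigotimes_\ell S^{d_\ell}\gamma_\ell$ with
$\gamma_\ell\in\mathrm{GL}(V_\ell)$ we have
$I_{\gamma U}=\gamma I_U\gamma^t$. Hence every $Q\in I_U$ satisfies
\begin{equation}\label{eq:Trace}
\tr\Bigl(Q\cdot\bigotimes_{\ell<p}S^{d_\ell}\sigma_\ell\Bigr)=0
\end{equation}
for $\sigma_\ell=\gamma_\ell^t\gamma_\ell$, and so by density for all
symmetric operators $\sigma_\ell$ on $V_\ell$.

The operators $S^e\sigma$ with $\sigma$ symmetric span all symmetric operators
on $S^eV$. To see this, identify an operator $R$ with the polynomial
$(x^e|Ry^e)$. By polarisation, the span of the powers $(x|\sigma y)^e$
contains all products of $e$ symmetric bilinear forms. For $v,w\in V$ put
$\alpha=(v|x)(w|y)$ and $\beta=(w|x)(v|y)$. Then $\alpha+\beta$ is a symmetric
bilinear form, and $\alpha\beta$ is a product of two such forms. So the span
contains $\alpha^e+\beta^e$, which is the operator $v^e(w^e)^t+w^e(v^e)^t$,
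and these operators span $S^2(S^eV)$.

We may therefore replace $S^{d_\ell}\sigma_\ell$ in \eqref{eq:Trace} by
$c_\ell c_\ell^t$ for any $c_\ell\in S^{d_\ell}V_\ell$. So $Q$ vanishes on
$Y^+$, and $\delta=\delta^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If the triangle inequalities hold, then $H_f=L_1(f)$ by
\cite[Theorem 1.1]{DOT}. If $p=d_1=1$, then $H_f=\langle f\rangle=L_1(f)$. In
all other cases we can reorder the factors to obtain \eqref{eq:Setting}, and
we apply Theorem~\ref{thm:Fine}(1) with $k=2$. The last statement holds
because $H_f$ contains $f$ and every $L_k(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Real}]
The set of tensors of real rank at most $k$ is stable under the real
orthogonal groups. So a closest tensor $g$ satisfies
$0=(f-g|\xi g)=-(\xi f|g)$ for all real $\xi\in\fg$. Hence $g\in H_f$, and
Theorem~\ref{thm:Main} applies.

For the second statement, let $g_0$ be a sum of $k$ general real points of
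$X$. Then $g_0$ is a smooth point of $\Sec_k(X)$, and the addition map
$X^k\to\Sec_k(X)$ is a submersion at this tuple. So all real points of
$\Sec_k(X)$ near $g_0$ are smooth and have real rank at most $k$. For real $f$
close to $g_0$, a real point of $\Sec_k(X)$ closest to $f$ is among these. It
is thus both a closest tensor of real rank at most $k$ and a critical rank-$k$
tensor. Theorem~\ref{thm:Fine}(2) applies to all such $f$ outside a proper
Zariski closed set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Values}]
Near a general $f$, each critical tensor $g$ depends holomorphically on $f$.
The tensor $f-g$ is perpendicular to $g$ and to the derivatives of $g$. So the
function $(g|g)=(f|f)-(f-g|f-g)$ has gradient $2g$. By Theorem~\ref{thm:Main},
the differentials of these functions, for ranks one and two, have common
kernel $\fg f$. On a dense open subset of $T$ that is stable under
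$\prod_\ell\mathrm{O}(V_\ell)$, the tensors with given squared norms therefore
form an algebraic set of the same dimension as each orbit in it. Such a set is
a finite union of orbits.
\end{proof}

Some upper bound on $k$ in Theorem~\ref{thm:Fine}(1) is necessary. If
$D-s\leq k\leq D$, then a general $k$-dimensional subspace of $A$ is spanned
by points of $Y$. So $\Sec_k(X)$ is the variety of $D\times m$-matrices of
rank at most $k$. Its critical points are partial sums of the singular value
decomposition \cite{DHOST}, and hence $\dim L_k(f)\leq D$. Thus
$L_1(f)+L_k(f)\neq H_f$ as soon as $\delta>D$.

We have not decided whether Theorem~\ref{thm:Fine}(1) holds for every $k$ with
$2\leq k<D-s$ below the generic rank, nor in which formats $L_2(f)$ alone
equals $H_f$. We also do not determine $\delta$ in all formats. The expected
value is the larger of $0$ and the right-hand side of \eqref{eq:Delta}; this
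is a multigraded case of Fr\"oberg's problem on ideals generated by general
forms. The proofs above do not depend on the value of $\delta$.

\end{document}
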